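\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lip}{Lip}

\title{Non-persistent semi-trajectories of expansive homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewowicz (1983) called a trajectory persistent when every $C^0$-close homeomorphism has a trajectory that follows it. Lewowicz and Cerminara (2010) asked whether every semi-trajectory of an expansive homeomorphism is persistent. We answer this question in the negative. We construct a transitive expansive homeomorphism of a closed manifold for which a generic point is persistent neither in the future nor in the past. We also give a counterexample in dimension three, the lowest possible. In the opposite direction, we show that every expansive homeomorphism of a closed manifold has a persistent trajectory.
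\end{abstract}

\maketitle

\section{Introduction}

The behaviour of expansive homeomorphisms under $C^0$ perturbation has long been studied by comparison with hyperbolic systems (see \cite{LC} or \cite{Pot} for surveys). Anosov diffeomorphisms are topologically stable \cite{Wal}, but pseudo-Anosov maps are not. Lewowicz \cite{L83} therefore introduced the weaker notion of persistence, which only asks that the trajectories of a system survive in all nearby systems. He proved it for pseudo-Anosov maps (see also Handel \cite{Han}) and for expansive diffeomorphisms with a dense set of hyperbolic periodic points of codimension one. By the classification of Hiraide \cite{Hir} and Lewowicz \cite{L89}, all expansive homeomorphisms of closed surfaces are persistent.

In dimension three, a full trajectory may be lost, as happens to the wandering trajectories of the quasi-Anosov diffeomorphism of Franks and Robinson \cite{FR}. However, each half of such a trajectory converges to a hyperbolic set and survives. Lewowicz suggested in \cite{L83} that semi-trajectories should persist on large sets for wide classes of systems, and he obtained sufficient conditions in \cite{L06}. The following is Problem 10.2 of Lewowicz and Cerminara \cite{LC}; see also \cite[Section 3.1]{Pot}.
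\begin{quote}
\emph{For an expansive homeomorphism, is every semi-trajectory persistent in the future (in the past)?}
\end{quote}

In this paper, we show that the answer is no, even for transitive homeomorphisms and even for generic points. We also find the lowest dimension in which a counterexample occurs, and we prove that some trajectory always persists.

All ambient manifolds are closed, connected, smooth and of positive dimension, and $\dist$ denotes a compatible metric. A homeomorphism $g$ of $X$ is \emph{expansive with constant $c>0$} if $\dist(g^jx,g^jy)\le c$ for all $j\in\Z$ implies $x=y$. It is \emph{transitive} if for all nonempty open sets $O,O'$ there is $j\ge1$ with $g^j(O)\cap O'\ne\emptyset$. In that case the points whose forward and backward orbits are both dense form a residual set.

\begin{dfn}
A point $x$ is \emph{persistent in the future} for $g$ if for every $\varepsilon>0$ there is $\delta>0$ with the following property: for every homeomorphism $g'$ that is uniformly $\delta$-close to $g$, there is $y\in X$ such that
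\[
\dist(g^jx,g'^jy)\le\varepsilon,\qquad j\ge0.
\]
Replacing $j\ge0$ by $j\le0$, or by $j\in\Z$, defines points that are \emph{persistent in the past}, or \emph{persistent}.
\end{dfn}

Our main result is the following.

\begin{thm}\label{thm.main}
Let $k\ge7$. The manifold $(\T^3\#\T^3)^k$ carries a transitive expansive homeomorphism for which no point with dense forward orbit is persistent in the future, and no point with dense backward orbit is persistent in the past. In particular, the points that are persistent in neither direction form a residual set.
\end{thm}

We deduce it from an approximation statement.

\begin{pro}\label{pro.limit}
Let $k\ge7$. There are $c>0$ and homeomorphisms $G,G_1,G_2,\dots$ of $(\T^3\#\T^3)^k$, all expansive with constant $c$, such that $G_n\to G$ uniformly, $G$ is transitive, and no $G_n$ is transitive.
\end{pro}

The construction starts from a degenerate version of the example of \cite{FR}, in which the attractor and the repeller touch at two fixed points. In a product of copies of this map, we reroute wandering trajectories along short arcs without changing the expansivity constant. Transitivity then follows by a category argument in the manner of Oxtoby \cite{Ox} and Fathi and Herman \cite{FH}. Artigue \cite{Art} earlier modified the example of \cite{FR} in its wandering region, keeping it expansive, to obtain a stable set that is not locally connected.

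Without transitivity, dimension three is enough.

\begin{thm}\label{thm.3dim}
There is an expansive homeomorphism of $\T^3\#\T^3$ with a fixed point that is persistent neither in the future nor in the past.
\end{thm}

Taking products with hyperbolic toral automorphisms gives the following.

\begin{cor}
The question of Lewowicz and Cerminara has a negative answer in dimension $3$ and in every dimension at least $5$.
\end{cor}

We do not treat dimension four, and we do not claim that our examples can be made differentiable. Our last theorem shows that the residual set in Theorem \ref{thm.main} can never be the whole manifold.

\begin{thm}\label{thm.exist}
Every expansive homeomorphism of a closed manifold has a nonempty compact invariant set $E$ consisting of persistent points. For each $\varepsilon$, the same $\delta$ works for all points of $E$.
\end{thm}

\section{Preliminaries}

Let $g$ be a homeomorphism of $X$. A sequence $(x_j)$ is a \emph{$\delta$-pseudotrajectory} if $\dist(gx_j,x_{j+1})\le\delta$ for all $j$. We use the following standard fact.

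\begin{lem}\label{lem.unif}
Let $g$ be expansive with constant $c$, and let $\varepsilon>0$. There are $J\ge1$ and $\delta>0$ such that any two $\delta$-pseudotrajectories with $\dist(x_j,y_j)\le c$ for $|j|\le J$ satisfy $\dist(x_0,y_0)<\varepsilon$.
\end{lem}

\begin{proof}
Otherwise, a limit of counterexamples with $J\to\infty$ and $\delta\to0$ gives two distinct trajectories that stay $c$-close.
\end{proof}

For a fixed $c$, we write
\begin{align*}
x\sim^u_g y&\quad\text{if }\dist(g^jx,g^jy)\le c\text{ for all }j\le0,\\
x\sim^s_g y&\quad\text{if }\dist(g^jx,g^jy)\le c\text{ for all }j\ge1.
\end{align*}
These relations are closed, reflexive and symmetric. Expansivity with constant $c$ means that they hold together only when $x=y$.

\begin{dfn}
Let $Y\subset X$ be an open invariant set with a smooth structure for which $g|_Y$ is a diffeomorphism. For $y\in Y$ and $\sigma=s,u$, the \emph{secant cone} $C^\sigma_g(y)\subset T_yY$ is the set of all limits, computed in a chart,
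\[
\lim_{n\to\infty} r_n(y'_n-y_n),\qquad r_n\in\R,\quad y_n,y_n'\to y,\quad y_n\sim^\sigma_g y'_n.
\]
\end{dfn}

The cones do not depend on the chart and are invariant under $Dg$ and under real scalars. By a diagonal argument, $\bigcup_yC^\sigma_g(y)$ is closed in $TY$.

We say that $g$ \emph{acts properly} on $Y$ if every compact $K\subset Y$ meets $g^j(K)$ for only finitely many $j$. A subset of a $d$-dimensional manifold has \emph{codimension at least $r$} if it is covered by countably many smooth images of manifolds of dimension at most $d-r$. For $r\ge1$, such a set has measure zero.

\section{An expansive homeomorphism of the connected sum of two tori}\label{sec.model}

Let $L\in SL(3,\Z)$ have characteristic polynomial $x^3+x-1$. Its eigenvalues are a real number $\lambda\in(1/2,1)$ and a complex pair $\mu,\bar\mu$ with $1<|\mu|<2$. We write $\T^3=(\C\times\R)/\Gamma$ so that $L(u,z)=(\mu u,\lambda z)$. We call $\C\times\{0\}$ \emph{horizontal} and $\{0\}\times\R$ \emph{vertical}. Since the polynomial is irreducible, both subspaces project injectively and densely into $\T^3$.

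We begin with a variant of the DA construction \cite{Sm}. Take a smooth compactly supported function $b$ with $b(z)=(1-\lambda)z$ for $|z|\le1$ and $-\lambda<b'(z)<1-\lambda$ for $|z|>1$. Take a smooth $\chi:\C\to[0,1]$ supported in $\{|u|\le2\}$ with $\chi^{-1}(1)=\{|u|\le1\}$. After rescaling $\Gamma$, the translates of $\{|u|\le2\}\times\supp b$ are pairwise disjoint. Let $\beta$ be the $\Gamma$-periodic extension of $\chi(u)b(z)$, and put
\[
\varphi(u,z)=(\mu u,\lambda z+\beta(u,z)).
\]
This is a diffeomorphism of $\C\times\R$ and of $\T^3$. Its derivative along vertical lines lies in $(0,1]$, and equals $1$ exactly on the translates of
\[
D=\{|u|\le1,\ |z|\le1\}.
\]
On $D$ we have $\varphi(u,z)=(\mu u,z)$.

One application of $\varphi$ increases the vertical distance of two points by at most $\Lip(\beta)$ times their horizontal distance. Hence, if the vertical distance of $\varphi^{-j}(u,z)$ and $\varphi^{-j}(u',z')$ tends to $0$ as $j\to\infty$, then
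\begin{equation}\label{eq.lip}
|z-z'|\le \frac{\Lip(\beta)}{|\mu|-1}\,|u-u'|.
\end{equation}
Define $\iota:\C\times[-1,1]\to\C\times\R$ by $\iota(u,\zeta)=\varphi^j(\mu^{-j}u,\zeta)$ for any large $j$. This is a smooth embedding that preserves the coordinate $u$, is the identity on $D$, and satisfies $\varphi\iota(u,\zeta)=\iota(\mu u,\zeta)$. It is Lipschitz, by \eqref{eq.lip} and the bound on the vertical derivative.

The semiconjugacy of Franks \cite{Fr} is here given by
\[
h(p)=p-\Bigl(0,\ \sum_{j\ge1}\lambda^{j-1}\beta(\varphi^{-j}p)\Bigr).
\]
It descends to $\T^3$ and satisfies $h\varphi=Lh$. Since $\iota(u,\zeta)$ has a bounded backward orbit, $h\iota(u,\zeta)=(u,0)$. Let $\Sigma=\{0\}\times[-1,1]$ and $q_\pm=(0,\pm1)$.

\begin{lem}\label{lem.fibres}
The fibres of $h$ that are not points are exactly the $\Gamma$-translates of the segments $\iota(\{u\}\times[-1,1])$.
\end{lem}

\begin{proof}
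Two points of $\C\times\R$ lie in one fibre exactly when their orbits stay at bounded distance. Thus the fibres are vertical segments of uniformly bounded length. Let $I$ be a nondegenerate fibre. The lengths of $\varphi^{-j}(I)$ are nondecreasing, so they converge to some $l>0$.

Let $I'$ be a limit of a subsequence of these segments modulo $\Gamma$. All iterates of $I'$ have length $l$, so all lie in $D+\Gamma$. Since $\varphi(D)$ meets no other translate of $D$, this forces $I'\subset\Sigma$ modulo $\Gamma$. Hence $l\le2$, and a translate of some $\varphi^{-j}(I)$ meets $D$. This translate is a fibre, so it contains a segment $\{u\}\times[-1,1]\subset D$. It equals that segment because its length is at most $2$.
\end{proof}

As the horizontal plane injects into $\T^3$, the map $\iota$ remains injective modulo $\Gamma$. We use it to regard
\[
N=(\C\setminus\{0\})\times(-1,1),
\]
with coordinates $(u,\zeta)$, as an open subset of $\T^3$. By Lemma \ref{lem.fibres} and the density of $h(N)$, the set $N$ is dense. Put
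\[
\kappa(\zeta)=\cos(\pi\zeta/2)\,e^{i\pi\zeta/2},\qquad s=\kappa(\zeta)/u,\qquad \Theta(u,\zeta)=(s,\zeta).
\]
Then $\Theta$ is an involution of $N$ with $\Theta\varphi=\varphi^{-1}\Theta$. It exchanges the parts of $N$ inside and outside the convex ball
\[
B=\{(u,\zeta)\in D: |u|^2\le\cos(\pi\zeta/2)\}.
\]
On $\partial B$ it extends to the homeomorphism $(u,\zeta)\mapsto(e^{i\pi\zeta/2}\bar u,\zeta)$. Glue two copies $P_1,P_2$ of $P=\T^3\setminus\Int B$ by this homeomorphism. The result is $M=\T^3\#\T^3$.

Let $A\subset P_1$ and $R\subset P_2$ be the two copies of the compact set $P\setminus N$, so that $A\cap R=\{q_+,q_-\}$. Using $\Theta$ on $N\cap B$, we identify each of the open sets
\[
M_1=M\setminus R,\qquad M_2=M\setminus A
\]
with $\T^3\setminus\Sigma$. Their intersection is $N$, with coordinates $(u,\zeta)$ in $M_1$ and $(s,\zeta)$ in $M_2$. This gives a smooth structure on $M^\circ=M\setminus\{q_+,q_-\}$.

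Define $f:M\to M$ by
\[
f=\varphi\ \text{ on }M_1,\qquad f=\varphi^{-1}\ \text{ on }M_2,\qquad f(q_\pm)=q_\pm.
\]
It is a diffeomorphism of $M^\circ$. On $N$ it multiplies $u$ by $\mu$ and $s$ by $\mu^{-1}$, so it acts properly there. It is also continuous at $q_\pm$. Indeed, it maps $P_1$ into $P_1$ by $\varphi$, it maps $\varphi(P)\subset P_2$ into $P_2$ by $\varphi^{-1}$, and it maps the rest of $P_2$ into $P_1$ by $(s,\zeta)\mapsto(\mu\kappa/s,\zeta)$, where $|\mu\kappa/s|^2\le|\mu|^2|\kappa|$. Thus $f$ is a homeomorphism.

Define $h_1:M\to\T^3$ to be $h$ on $M_1$ and $0$ on $R$. Define $h_2$ to be $h$ on $M_2$ and $0$ on $A$. On $N\cap P_1$ we have $|s|^2\le|\kappa|$, so
\begin{equation}\label{eq.compact}
\{y\in N\cap P_1:|s(y)|\ge\varepsilon\}\ \text{ is compact for every }\varepsilon>0.
\end{equation}
Hence $h_2$ is continuous, and likewise $h_1$. We have
\[
h_1f=Lh_1,\quad h_2f=L^{-1}h_2,\quad h_1^{-1}(0)=R,\quad h_2^{-1}(0)=A,
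\]
and $h_1=(u,0)$, $h_2=(s,0)$ on $N$. Exchanging $P_1$ and $P_2$ conjugates $f$ to $f^{-1}$, fixes $q_\pm$, and exchanges $(A,u,h_1)$ with $(R,s,h_2)$. We refer to this as the \emph{symmetry}.

Fix $e>0$ so small that the nonzero vectors of $\Gamma$ are longer than $10e$. Two points of $\T^3$ whose forward (resp.\ backward) $L$-orbits stay $e$-close differ by a vertical (resp.\ horizontal) vector of length at most $e$. Fix $0<c<\dist(q_+,q_-)$ such that $c$-close points of $M$ have $e$-close images under $h_1$ and $h_2$. This $c$ is used until the end of Section \ref{sec.3dim}.

\begin{lem}\label{lem.model}
The homeomorphism $f$ has the following properties.
\begin{enumerate}
\item It is expansive with constant $c$.
\item If $\dist(f^jy,f^jy')\le c$ for all sufficiently negative $j$, then $h_2(y)$ and $h_2(y')$ lie on one vertical line. If this holds for all sufficiently large $j$, then $h_1(y)$ and $h_1(y')$ do.
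\item For each compact $K\subset N$ there is $c_K\in(0,c]$ such that, for $c_K$-close points $y,y'\in K$, the relation $y\sim^u_fy'$ implies $s(y)=s(y')$, and $y\sim^s_fy'$ implies $u(y)=u(y')$.
\item $C^u_f(p)\cap C^s_f(p)=\{0\}$ for all $p\in M^\circ$.
\item If $O\subset N$ is open and nonempty and $W$ is a neighborhood of $q_+$, then $f^j(O)\cap W\neq\emptyset$ whenever $|j|$ is large.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that the trajectories of $y$ and $y'$ stay $c$-close. Then $h_i(y)=h_i(y')$ for $i=1,2$, so the points are both in $N$, both in $A$, or both in $R$. In the first case they have the same $u$ and $s$. They then have the same $\kappa(\zeta)$, and so the same $\zeta$. In the second case, Lemma \ref{lem.fibres} shows that they are equal or form a pair $\iota(u,\pm1)$. The backward orbits of such a pair converge to $q_+$ and $q_-$, which the choice of $c$ excludes. The third case follows by symmetry.

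(2) This follows from the choice of $c$.

(3) If $y\sim^u_f y'$, then the short horizontal vector $(s(y')-s(y),0)$ is congruent modulo $\Gamma$ to a short vertical vector. Hence it is zero. The other assertion is proved in the same way.

(4) On $N$, (3) gives $C^u_f\subset\ker ds$ and $C^s_f\subset\ker du$. These kernels meet trivially because $\kappa'\ne0$. By symmetry, it remains to consider $p\in A\cap M_1\subset\T^3$. Since $h$ preserves the horizontal coordinate, the argument for (3) shows that $C^s_f(p)$ is vertical.

Let $y_n\sim^u_fy'_n$ converge to $p$. It suffices to bound their vertical distance by a constant times their horizontal distance. Put $s=0$ on $A$. By \eqref{eq.compact}, $s(y_n)$ and $s(y'_n)$ tend to $0$, so they are eventually equal, as in (3). Thus the two points are both in $A$ or both in $N$.

Suppose that they are in $A$. By Lemma \ref{lem.unif}, their backward orbits are asymptotic, and are arbitrarily close at all negative times when $n$ is large. Hence \eqref{eq.lip} applies to nearby lifts and gives the bound.

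Suppose that they are the points $(u_n,\zeta_n)$ and $(u'_n,\zeta'_n)$ of $N$. Their images under $h_1$ differ by a horizontal vector whose length tends to $0$. Since the horizontal plane injects into $\T^3$, this vector is $(u'_n-u_n,0)$. Moreover, $|u_n|$ is bounded below because $h_1(p)\ne0$. Taking arguments in $\kappa(\zeta'_n)/\kappa(\zeta_n)=u'_n/u_n$ gives $|\zeta'_n-\zeta_n|=O(|u'_n-u_n|)$. The bound follows because $\iota$ is Lipschitz.

(5) We may take $W$ open. For small $\varepsilon$, the segment $\{0\}\times(1,1+\varepsilon)\subset P_1$ lies in $W$. By Lemma \ref{lem.fibres}, its image under $h$ is a nondegenerate vertical segment. This image meets the projected horizontal plane in a countable set. So there is $p\in W\cap M_1$ with $h^{-1}(h(p))=\{p\}$, and some neighborhood of $h(p)$ has its $h$-preimage in $W\cap M_1$. The set $h_1(f^jO)$ contains a horizontal disc whose radius tends to infinity with $j$. It therefore meets that neighborhood for all large $j$. Negative $j$ are handled by symmetry.
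\end{proof}

\section{Perturbations along arcs}

Fix $k\ge7$. Let $X=M^k$, with the maximum metric, and let $F=f\times\dots\times f$. The set
\[
Y=\{y\in(M^\circ)^k:\ y_i\notin N\text{ for at most one }i\}
\]
is open, dense and $F$-invariant. It is a smooth manifold of dimension $3k$.

\begin{dfn}
Let $\G$ be the set of homeomorphisms $G$ of $X$ with the following properties:
\begin{enumerate}
\item[\textbf{(G1)}] $G=F$ outside a compact subset of $Y$, and $G|_Y$ is a $C^\infty$ diffeomorphism of $Y$;
\item[\textbf{(G2)}] $G$ acts properly on $Y$;
\item[\textbf{(G3)}] $G$ is expansive with constant $c$;
\item[\textbf{(G4)}] $C^u_G(y)\cap C^s_G(y)=\{0\}$ for all $y\in Y$.
\end{enumerate}
\end{dfn}

We have $F\in\G$. Indeed, (G3) and (G4) follow from Lemma \ref{lem.model} in each coordinate. For any two points of $Y$ there is an index at which both have their coordinate in $N$. Since $f$ acts properly on $N$, this gives (G2).

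The aim of this section is Lemma \ref{lem.push}, which moves a point along an arc without leaving $\G$. Fix $G\in\G$, and write $\sim^\sigma$ for $\sim^\sigma_G$. By (G1) and (G2), the sequences defining
\[
\Phi^+=\lim_{j\to\infty}F^{-j}G^j,\qquad \Phi^-=\lim_{j\to\infty}F^{j}G^{-j}
\]
are eventually constant on each compact subset of $Y$. Thus $\Phi^\pm:Y\to Y$ are local diffeomorphisms with $\Phi^\pm G=F\Phi^\pm$. On $X\setminus Y$ the same limits give the identity.

For $I\subset\{1,\dots,k\}$ with $|I|=k-1$, set
\[
S_I(y)=\bigl(s((\Phi^-y)_i)\bigr)_{i\in I},\qquad U_I(y)=\bigl(u((\Phi^+y)_i)\bigr)_{i\in I}.
\]
Each map is defined on the open subset of $Y$ where the coordinates involved lie in $N$. These maps are submersions into $\C^{k-1}$, so their differentials have kernels of dimension $k+2$. The domains of the $S_I$ cover $Y$, and so do those of the $U_I$. By Lemma \ref{lem.model}(3),
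\begin{equation}\label{eq.kernels}
C^u_G\subset\ker dS_I,\qquad C^s_G\subset\ker dU_I
\end{equation}
on the respective domains.

\begin{lem}\label{lem.codim}
Each of the following sets has codimension at least $3$:
\begin{align*}
Z_1&=\{(a,b)\in Y^2: x\sim^ua\text{ and }x\sim^sb\text{ for some }x\in X\},\\
Z_2&=\{(a,b)\in Y^2: a\sim^uG^{-j}b\text{ for some }j\ge1\},\\
Z_3&=\{a\in Y:(a,a)\in Z_2\},\\
Z_4&=\{v\in TY: v\in\ker dS_I+\ker dU_{I'}\text{ for some }I,I'\}.
\end{align*}
\end{lem}

\begin{proof}
Let $\Gamma'\subset\C$ be the projection of $\Gamma$, a countable group. Suppose that $x\sim^ua$, that $S_I(a)$ is defined, and that $i\in I$. By Lemma \ref{lem.model}(2), there are two possibilities:
\begin{itemize}
\item $(\Phi^-x)_i\in A$, and $s((\Phi^-a)_i)\in\Gamma'$;
\item $(\Phi^-x)_i\in M_2\subset\T^3$, and $s((\Phi^-a)_i)$ is the horizontal coordinate of a lift of this point.
\end{itemize}
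Therefore, when $x\in Y$, we have $S_I(a)=\sigma(x)$, where $\sigma$ belongs to a fixed countable family of smooth maps defined on open subsets of $Y$. The symmetric statements hold for $x\sim^sb$ and $U_{I'}(b)$.

Consider the pairs in $Z_1$ that come from some $x\in Y$. The triples $(a,x,b)$ satisfy one of countably many systems
\[
S_I(a)=\sigma(x),\qquad U_{I'}(b)=\sigma'(x).
\]
Each system defines a manifold of dimension $9k-4(k-1)=5k+4$. Its projection to $Y^2$ has codimension at least $k-4\ge3$.

If instead $x\notin Y$, then $\Phi^-x=\Phi^+x=x$. For each $i\in I\cap I'$, the point $\bigl(s((\Phi^-a)_i),u((\Phi^+b)_i)\bigr)$ then lies in a $\Gamma'\times\Gamma'$-translate of
\[
\{(s,u)\in\C^2: su\in\kappa([-1,1])\}.
\]
This set is the union of a real hypersurface and the two coordinate axes; the axes account for $x_i\in A\cup R$. So these pairs have codimension at least $|I\cap I'|\ge k-2$.

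Points of $Z_2$ satisfy one of countably many equations $S_I(a)=\sigma(G^{-j}b)$. Since $s\circ f^{-j}=\mu^js$, points of $Z_3$ satisfy $(\mu^j-1)S_I(a)\in(\Gamma')^{k-1}$ for some $I$ and $j\ge1$. Both sets have codimension at least $2(k-1)$. Finally, $Z_4$ is covered by the images under addition of the bundles $\ker dS_I\oplus\ker dU_{I'}$. These have dimension $5k+4$, while $\dim TY=6k$.
\end{proof}

\begin{lem}\label{lem.arc}
Let $V\subset Y$ be open and connected, and let $O,O'\subset V$ be open and nonempty. There are a chart $(t,w)\in\R\times\R^{3k-1}$ in $V$, in which $\gamma=[0,1]\times\{0\}$ is an arc from $O$ to $O'$, and a compact neighborhood $K$ of $\gamma$ in this chart, such that:
\begin{enumerate}
\item[(a)] if $a,b\in\gamma$ and $(a,b)\in Z_1$, then $a=b$;
\item[(b)] $\gamma\times\gamma$ is disjoint from $Z_2$, and $G^j(K)\cap K=\emptyset$ for $j\ne0$;
\item[(c)] if $y,y'\in K$, $v\in C^u_G(y)$, $v'\in C^s_G(y')$ and $dw(v)=dw(v')$, then $v=0$ and $v'=0$.
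\end{enumerate}
\end{lem}

\begin{proof}
Choose an open subset of $V$ that is diffeomorphic to $\R^{3k}$ and meets both $O$ and $O'$. In it, consider the segments $\gamma(t)=(1-t)p+tp'$ with $p\in O$, $p'\in O'$ and $p\ne p'$. The pair $(p,p')$ is a smooth function of $(t,t',\gamma(t),\gamma(t'))$ when $t\ne t'$. It is also a smooth function of $(t,\gamma(t),\dot\gamma(t))$. By Lemma \ref{lem.codim}, for almost every $(p,p')$ we therefore have
\[
(\gamma(t),\gamma(t'))\notin Z_1\cup Z_2\quad(t\neq t'),\qquad \gamma(t)\notin Z_3,\qquad \dot\gamma(t)\notin Z_4
\]
for all $t,t'\in[0,1]$. Fix such a segment. It satisfies (a) and the first part of (b). In particular, it is disjoint from its iterates. By (G2), so is every sufficiently small neighborhood $K$.

Take affine coordinates $(t,w_0)$ in which $\gamma(t)=(t,0)$. We put $w=(\mathrm{Id}+tQ)w_0$, where $Q$ is a small square matrix of size $3k-1$.

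\begin{claim}\label{claim.frame}
For almost every small $Q$, property \textup{(c)} holds for all $y,y'\in\gamma$.
\end{claim}

Let $y=\gamma(t)$ and $y'=\gamma(t')$. If $t=t'$, then $v-v'$ is a multiple of $\dot\gamma(t)$. By \eqref{eq.kernels} and $\dot\gamma(t)\notin Z_4$, we get $v=v'$, and (G4) gives $v=0$.

For $t\ne t'$, fix $I,I'$ and let $(v,v')$ range over the unit sphere of $\ker dS_I\oplus\ker dU_{I'}$, the two kernels being taken at $y$ and $y'$. The parameters $(t,t',v,v')$ form a manifold of dimension $2k+5$. Write $\bar v=dw_0(v)$ and $\bar v'=dw_0(v')$. These are not both zero, because $\dot\gamma\notin Z_4$. The equation $dw(v)=dw(v')$ reads
\[
Q(t\bar v-t'\bar v')=\bar v'-\bar v.
\]
At a solution, $t\bar v-t'\bar v'\ne0$; otherwise $\bar v=\bar v'$ and $(t-t')\bar v=0$. Hence these $3k-1$ scalar equations are independent in $Q$. Since $k\ge7$, we have $2k+5<3k-1$. So the matrices $Q$ admitting a solution form a set of measure zero. This proves Claim \ref{claim.frame}.

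Fix such a $Q$. Since the cone fields are closed and $\gamma$ is compact, (c) holds on every sufficiently small $K$.
\end{proof}

\begin{lem}\label{lem.push}
In the setting of Lemma \ref{lem.arc}, there is a diffeomorphism $\theta$ supported in $\Int K$ such that $\theta(\gamma(0))=\gamma(1)$ and $G\theta\in\G$.
\end{lem}

\begin{proof}
Let $\theta_n$ be the time-one map of a vector field $\rho_n\,\partial/\partial t$. Here $\rho_n$ is smooth, equals $1$ on $\gamma$, and is supported in $\Int K$ and in the $1/n$-neighborhood of $\gamma$. Then $\theta_n(\gamma(0))=\gamma(1)$ and
\begin{equation}\label{eq.w}
w\circ\theta_n=w.
\end{equation}
Put $H_n=G\theta_n$. It satisfies (G1).

The sets $G^j(K)$ are disjoint and locally finite in $Y$. Let $\Psi$ be the diffeomorphism of $Y$ that equals $G^j\theta_nG^{-j}$ on $G^j(K)$ for $j\le0$ and is the identity elsewhere. Then $\Psi H_n=G\Psi$, which gives (G2). Each $H_n$-trajectory meets $K$ at most once, and for $y\in K$,
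\begin{equation}\label{eq.orbit}
H_n^jy=G^jy\quad(j\le0),\qquad H_n^jy=G^j\theta_ny\quad(j\ge1).
\end{equation}
Hence, for $y\in\supp\theta_n$,
\[
C^u_{H_n}(y)=C^u_G(y),\qquad D\theta_n\bigl(C^s_{H_n}(y)\bigr)=C^s_G(\theta_ny).
\]
By \eqref{eq.w} and Lemma \ref{lem.arc}(c), (G4) holds at $y$, and so along its trajectory. The trajectories in $Y$ that miss $\supp\theta_n$ fill an open set, on which the cones are those of $G$. This proves (G4).

It remains to prove (G3) for large $n$. Suppose that, for infinitely many $n$, the trajectories of two distinct points $y_n,y'_n$ under $H_n$ stay $c$-close. Since $G$ satisfies (G3), one of them meets $\supp\theta_n$. After shifting time and exchanging the points, we may assume that $y_n\in\supp\theta_n$ and that the trajectory of $y'_n$ meets $\supp\theta_n$ at time $j_n\in\{0,1,\dots,\infty\}$. Here $j_n=\infty$ means never. Then $y_n\sim^uy'_n$. Passing to a subsequence, we may assume that
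\[
y_n\to a\in\gamma,\qquad \theta_ny_n\to b\in\gamma,\qquad y'_n\to x,
\]
so that $x\sim^ua$, and that one of the following cases occurs.

\smallskip\noindent
\textbf{Case 1:} $j_n=j$ for a fixed integer $j\ge1$. Then $G^jx\in\gamma$ and $(a,G^jx)\in Z_2$. This contradicts (b).

\smallskip\noindent
\textbf{Case 2:} $j_n=0$. Then $x\in\gamma$ and $(a,x)\in Z_1$, so $x=a$ by (a). Also $\theta_ny_n\sim^s\theta_ny'_n$. Any limit point $b'$ of $\theta_ny'_n$ lies in $\gamma$ and satisfies $(b,b')\in Z_1$, so $b'=b$.

\smallskip\noindent
\textbf{Case 3:} $j_n\to\infty$, the value $\infty$ being allowed. By \eqref{eq.orbit}, $x\sim^sb$. Thus $(a,b)\in Z_1$ and $a=b$. The expansivity of $G$ gives $x=a$. For large $n$ we then have $y'_n\in K$, so its trajectory does not return to $K$ and $j_n=\infty$. Consequently $\theta_ny'_n=y'_n\sim^s\theta_ny_n$.

\smallskip
In Cases 2 and 3 we have shown that
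\[
y_n\sim^uy'_n,\quad y_n,y'_n\to a,\qquad \theta_ny_n\sim^s\theta_ny'_n,\quad\theta_ny_n,\theta_ny'_n\to b.
\]
By \eqref{eq.w}, the nonzero vectors $y'_n-y_n$ and $\theta_ny'_n-\theta_ny_n$ have the same $w$-component. Divide both by the larger of their lengths and pass to a limit. We obtain $v\in C^u_G(a)$ and $v'\in C^s_G(b)$, not both zero, with $dw(v)=dw(v')$. This contradicts (c).
\end{proof}

\section{The proof of Proposition \ref{pro.limit}}

The homeomorphisms of $X$, with the uniform topology, form a completely metrizable space. We apply Baire's theorem to the closure $\overline\G$ of $\G$ in this space.

\begin{lem}\label{lem.connect}
Let $O,O'\subset X$ be open and nonempty. The set of $H\in\overline\G$ such that $H^j(O)\cap O'\ne\emptyset$ for some $j\ge1$ is open and dense in $\overline\G$.
\end{lem}

\begin{proof}
Openness is clear. Let $G\in\G$. Take a small open $3$-cell $W\subset M$ that contains $q_+$ but not $q_-$, and put $V=Y\cap W^k$. The set $W\setminus\{q_+\}$ is path connected and meets $N$. By moving one coordinate at a time, we can join any point of $V$ to $(W\cap N)^k$, and any two points of $(W\cap N)^k$ to each other, inside $V$. So $V$ is connected.

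Choose a nonempty open set $O_0\subset O$ with compact closure in $Y$. For large $j$ we have $G^j(O_0)=F^j(\Phi^+O_0)$. The open set $\Phi^+O_0$ contains a product of nonempty open subsets of $N$. By Lemma \ref{lem.model}(5), $G^j(O)$ meets $V$ for all large $j$. Likewise, $G^{-j}(O')$ meets $V$ for all large $j$.

Fix such a $j$, and apply Lemma \ref{lem.push} to the open sets $G^j(O)\cap V$ and $G^{-j}(O')\cap V$. We obtain $H=G\theta\in\G$. By \eqref{eq.orbit},
\[
H^{-j}\gamma(0)=G^{-j}\gamma(0)\in O,\qquad H^j\gamma(0)=G^j\gamma(1)\in O'.
\]
Since $\theta$ is supported in $W^k$, the map $H$ is as close to $G$ as we wish when $W$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro.limit}]
For $m\ge1$, let $\mathcal E_m$ be the set of $H\in\overline\G$ for which there is $J$ such that
\[
\dist(x,y)\ge1/m\quad\Longrightarrow\quad\max_{|j|\le J}\dist(H^jx,H^jy)>c.
\]
By compactness, $\mathcal E_m$ is open. By Lemma \ref{lem.unif}, it contains $\G$, so it is dense. Every element of $\bigcap_m\mathcal E_m$ is expansive with constant $c$.

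Apply Lemma \ref{lem.connect} to all pairs from a countable base of $X$. Baire's theorem gives a transitive $G\in\bigcap_m\mathcal E_m$. It is a limit of maps $G_n\in\G$. By (G2), each $G_n$-orbit in the open invariant set $Y$ is closed and discrete in $Y$. Hence $G_n$ has no dense orbit and is not transitive.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}

We pass from persistence to conjugacy, following the idea behind Lewowicz's stability theorem for pseudo-Anosov maps \cite{L83}.

Let $G$, $G_n$ and $c$ be as in Proposition \ref{pro.limit}. Suppose that $x_0$ has a dense forward $G$-orbit and is persistent in the future. For some $n$ there is $y_0$ with $\dist(G^jx_0,G_n^jy_0)\le c/2$ for all $j\ge0$. Consider the compact $(G\times G_n)$-invariant set
\[
Z=\{(x,y)\in X^2:\dist(G^jx,G_n^jy)\le c/2\text{ for all }j\in\Z\}.
\]
Every $x\in X$ is the limit of a sequence $G^{j_i}x_0$ with $j_i\to\infty$. Any limit point $y$ of $G_n^{j_i}y_0$ satisfies $(x,y)\in Z$. Since $G_n$ is expansive with constant $c$, each $x$ has only one such partner $y$. Thus $Z$ is the graph of a map $\psi:X\to X$ with $\psi G=G_n\psi$.

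The map $\psi$ is continuous because $Z$ is compact, and injective because $G$ is expansive with constant $c$. By invariance of domain, it is a homeomorphism of the closed connected manifold $X$. This is impossible, since $G$ is transitive and $G_n$ is not. The same argument with $j_i\to-\infty$ treats points with dense backward orbit. \qed

\section{The proof of Theorem \ref{thm.3dim}}\label{sec.3dim}

We insert a saddle-node into the wandering region $N$ of the map $f$ of Section \ref{sec.model}.

Let $\ell$ be a logarithm of $\mu$, so that $\operatorname{Re}\ell>0$. The map $t+i\xi\mapsto e^{(t+i\xi)\ell}$ is injective on a strip around the real axis. Therefore the equations
\[
u=e^{(t+i\xi)\ell},\qquad s=e^{-(\tau+i\eta)\ell}
\]
define smooth real functions $t,\xi,\tau,\eta$ on an $f$-invariant neighborhood of the spiral $\{(e^{t\ell},0):t\in\R\}\subset N$. Near the spiral,
\[
(t-\tau)+i(\xi-\eta)=\ell^{-1}\log\kappa(\zeta).
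\]
The imaginary part of the right side has derivative $(\pi/2)\operatorname{Re}(1/\ell)\ne0$ at $\zeta=0$. Put $x=2^t\xi$ and $z=2^{-\tau}\eta$. Then both $(t,x,z)$ and $(\tau,x,z)$ are coordinate systems near the arc $|t|\le5$ of the spiral. Moreover:
\begin{itemize}
\item $t$ and $x$ depend only on $u$, while $\tau$ and $z$ depend only on $s$;
\item $(t,x,z)\circ f=(t+1,2x,z/2)$.
\end{itemize}
In this chart, let
\[
K=\{|t|\le2,\ |x|,|z|\le r\},\qquad K'=\{|t|\le3,\ |x|,|z|\le2r\},
\]
where $r$ is so small that $K'\cup f(K')$ lies in the chart.

Choose a smooth $\rho:\R\to[0,1]$ supported in $(-2,2)$, with $\rho^{-1}(1)=\{0\}$ and $|\rho'|<1$. Choose a smooth $\nu:\R^2\to[0,1]$ supported in $(-r,r)^2$, with $\nu(0,0)=1$. For $0\le\alpha\le1$, put
\[
\theta_\alpha(t,x,z)=\bigl(t-\alpha\rho(t)\nu(x,z),\,x,\,z\bigr),\qquad g_\alpha=f\theta_\alpha,
\]
where $\theta_\alpha$ is the identity outside $K$. The homeomorphism $g=g_1$ fixes $p=(0,0,0)$.

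For $\alpha<1$, the map $g_\alpha$ increases $t$ by at least $1-\alpha$ on $K$. So no forward or backward semi-trajectory of $g_\alpha$ stays in the neighborhood $K$ of $p$. Since $g_\alpha\to g$ as $\alpha\to1$, the point $p$ is persistent neither in the future nor in the past.

\begin{claim}
The homeomorphism $g$ is expansive.
\end{claim}

Along an $f$-trajectory near the spiral, $t$, $|x|$ and $|z|$ are monotone. So the times that an $f$-trajectory spends in $K'$ form an interval. Since $\theta_1$ preserves $K'$ and is the identity outside it, the same holds for $g$.

Take $c'>0$ smaller than the constant of Lemma \ref{lem.model}(3) for $K'\cup f(K')$, and so small that the closed $c'$-neighborhood of $K$ lies in $K'$. Let $(y_j)$ and $(y'_j)$ be $g$-trajectories that stay $c'$-close. If neither meets $K$, they are $f$-trajectories and so coincide. Otherwise, let $a\ge-\infty$ and $b\le\infty$ be the infimum and supremum of the times at which one of them lies in $K$. Both lie in $K'$ at all times from $a$ to $b$, and each of these steps doubles $x$ and halves $z$.

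If $a$ is finite, then $y_a\sim^u_fy'_a$, so these points have the same $\tau$ and $z$. If $a=-\infty$, then boundedness gives $z=0$ on both trajectories. Likewise, if $b$ is finite, then $y_{b+1}$ and $y'_{b+1}$ have the same $t$ and $x$, and if $b=\infty$, then $x=0$ on both. In all cases the two trajectories have the same $x$ and $z$ at all times from $a$ to $b+1$.

If $a$ is finite, they therefore have the same coordinates $(\tau,x,z)$ at time $a$. If $b$ is finite, they have the same coordinates $(t,x,z)$ at time $b+1$. If both are infinite, they are bounded trajectories of the map $t\mapsto t+1-\rho(t)$ on the axis, whose only bounded trajectory is $t=0$. So the trajectories coincide. This proves the claim and Theorem \ref{thm.3dim}. \qed

\section{The proof of Theorem \ref{thm.exist}}

We use the Borsuk--Ulam theorem in the following form \cite[Section 4]{Dei}: if $O\subset\R^m$ is a bounded symmetric open neighborhood of $0$ and $d<m$, then every continuous odd map $\partial O\to\R^d$ has a zero.

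In this section, $f$ is any homeomorphism of a closed $n$-manifold $X\subset\R^d$ that is expansive with some constant $c$. Let $\delta_0$ be given by Lemma \ref{lem.unif} for $\varepsilon=c$. For nearby points $x,x'$, let $[x,x']_\tau$, $0\le\tau\le1$, be the short geodesic from $x$ to $x'$. Fix $\delta>0$ such that, whenever $\dist(x,x')\le\delta$, this geodesic is defined, depends continuously on its endpoints, and stays within $\delta_0$ of $x$.

Let $E$ be the set of points $x$ such that every homeomorphism $\delta$-close to $f$ has a trajectory staying $c$-close to the $f$-trajectory of $x$ at all times. This set is compact and invariant. By Lemma \ref{lem.unif}, for sufficiently small perturbations ``$c$-close'' improves to ``$\varepsilon$-close'', uniformly in $x$. So it suffices to show that $E\ne\emptyset$.

Assume that $E=\emptyset$. By compactness and a shift of time, there are $l\ge1$, a finite open cover $\mathcal V$ of $X$, and homeomorphisms $g_V$ ($V\in\mathcal V$) that are $\delta$-close to $f$, with the following property. For $x\in V$, no segment of a $g_V$-trajectory stays $c$-close to $x,fx,\dots,f^lx$. We first combine these perturbations into one continuous family. Put $T=(n+1)l$.

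\begin{claim}\label{claim.family}
There are maps $g^{x,\tau}_j:X\to X$, for $x\in X$, $\tau\in[0,1]$ and $0\le j<T$, such that:
\begin{itemize}
\item $g^{x,\tau}_j(y)$ is continuous in $(x,\tau,y)$ and lies within $\delta_0$ of $f(y)$;
\item $g^{x,0}_j=f$;
\item no sequence $y_0,\dots,y_T$ with $y_{j+1}=g^{x,1}_j(y_j)$ stays $c$-close to $x,\dots,f^Tx$.
\end{itemize}
\end{claim}

Take the open stars of the vertices in the barycentric subdivision of a fine triangulation. Grouping them by the dimension of the original simplices gives a cover $\mathcal W_0\cup\dots\cup\mathcal W_n$, in which each $\mathcal W_i$ consists of disjoint sets. We may assume that for each $W\in\mathcal W_i$ the set $f^{il}(W)$ lies in some $V(W)\in\mathcal V$. Choose continuous functions $\beta_W:X\to[0,1]$, compactly supported in $W$, with $\max_W\beta_W\equiv1$. For $il\le j<(i+1)l$, put
\[
g^{x,\tau}_j(y)=[f(y),g_{V(W)}(y)]_{\tau\beta_W(x)}\qquad\text{if }x\in W\in\mathcal W_i,
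\]
and put $g^{x,\tau}_j=f$ if $x$ lies in no member of $\mathcal W_i$. The first two properties are clear. Given $x$, choose $i$ and $W\in\mathcal W_i$ with $\beta_W(x)=1$. Then $g^{x,1}_j=g_{V(W)}$ for $il\le j<(i+1)l$, and $f^{il}x\in V(W)$. This proves Claim \ref{claim.family}.

Let $m=d+1$ and fix $p\in X$. For $\omega\in[-1,1]^m$, we define sequences $y_j(\omega)$ and $z_j(\omega)$, $0\le j\le mT$, starting from $y_0=z_0=p$. Consider the $i$-th block of $T$ steps, which starts at time $j_0=(i-1)T$.
\begin{itemize}
\item If $\omega_i\ge0$, then $z$ follows $f$ and $y$ follows the maps $g^{z_{j_0},\omega_i}_{j-j_0}$.
\item If $\omega_i\le0$, then $y$ follows $f$ and $z$ follows the maps $g^{y_{j_0},-\omega_i}_{j-j_0}$.
\end{itemize}
The two rules agree when $\omega_i=0$. So the sequences depend continuously on $\omega$, and $z_j(\omega)=y_j(-\omega)$. The set
\[
O=\{\omega\in(-1,1)^m:\dist(y_j(\omega),z_j(\omega))<c\text{ for }0\le j\le mT\}
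\]
is a symmetric open neighborhood of $0$, and the map $\omega\mapsto y_{mT}(\omega)-z_{mT}(\omega)\in\R^d$ is odd. This map therefore vanishes at some $\omega\in\partial O$.

For this $\omega$, the two sequences stay $c$-close and have the same first and last terms. Extend them by $f$ to $\delta_0$-pseudotrajectories indexed by $\Z$. The extensions still stay $c$-close, so by the choice of $\delta_0$ their distance is always strictly less than $c$. Since $\omega\notin O$, it follows that $|\omega_i|=1$ for some $i$. On the $i$-th block, the closeness of the two sequences contradicts the last property in Claim \ref{claim.family}. Hence $E\ne\emptyset$. \qed

\end{document}
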